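\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,paralist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\def\prob{\mathsf{P}}
\def\Exp{\mathsf{E}}
\def\Id{\mathbf{I}}
\def\bH{{\boldsymbol{H}}}
\def\bV{{\boldsymbol{V}}}
\def\bX{{\boldsymbol{X}}}
\def\bY{{\boldsymbol{Y}}}
\def\bZ{{\boldsymbol{Z}}}
\def\CN{C_{\mathrm N}}
\def\CA{C_{\mathrm A}}

\begin{document}

\title{Capacity of Gaussian Many-User Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the number of users of a Gaussian multiaccess channel grows with the blocklength, the sum capacity keeps its classical form, apart from the cost of identifying the active users. This paper shows that the fading interference channel behaves differently. The model has $K$ transmitter--receiver pairs, blocklength $n$, and many weak cross links of fixed total power. All terminals know the channel in advance, and the codes are arbitrary. Under phase fading, the per-user capacity is governed by $\tau=\lim(\log n)/K^2$. For all $\tau$ below an explicit positive constant, the capacity is exactly the rate of treating interference as noise. If the total interference is at least as strong as the signal, the capacity falls short of its classical value by $\Theta(e^{-2\tau})$ for every $\tau$. Hence no code improves the leading term of the delay exponent of ergodic interference alignment. For dense networks with random link strengths, whose classical per-user capacity is positive, every code has vanishing per-user rate when $\log n=o(K^2)$. The capacity region with heterogeneous weak links is also characterized in that regime.
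\end{abstract}

\section{Introduction}
\label{sec:intro}

Capacity results for large networks are usually obtained by sending the blocklength to infinity first and the number of users second. Chen, Chen, and Guo~\cite{CCG} pointed out that a joint limit may give a different answer, and proposed to study it under the name {\em many-user information theory}. They determined the capacity of the Gaussian many-access channel. There, the total number of bits delivered is still the classical sum capacity, less the entropy of the user activities. Later work, beginning with~\cite{Polyanskiy}, considered fixed payloads and per-user errors.

In this paper, we take the joint limit for the interference channel, which has $K$ transmitters and $K$ receivers. The classical theory makes a strong prediction for this channel. Under fast fading, interference alignment gives every user half of the degrees of freedom~\cite{CadambeJafar}. Under phase fading, ergodic alignment gives every user the rate $\frac12\log(1+2S)$ at any signal-to-noise ratio (SNR) $S$, however many interferers there are~\cite{Nazer}. This rate is the per-user capacity of large dense networks~\cite{Jafar}.

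These schemes need blocklengths that are exponential in $K^2$~\cite{Nazer,OzgurTse,Niesen}. Nazer {\em et al.}~\cite{Nazer} asked whether the exponent of the delay can be significantly improved without loss of rate. Johnson, Aldridge, and Piechocki~\cite{JAP} gave faster matching schemes for a finite-field model (see also~\cite{Koo}), and left the shortest delay over all schemes as an open problem. Converses are known for vector space strategies~\cite{BreslerTse,LiOzgur}, for single beams~\cite{SunLuo}, and for single-symbol phase alignment~\cite{KNG}. For example, with $n$ fading realizations and $K\ge4$, vector space strategies attain at most $\frac K2\big(1-\frac1{11\sqrt n}\big)$ degrees of freedom~\cite{LiOzgur}. These bounds do not apply to general codes. The noisy-interference converses~\cite{SKC,MK,AV} do apply to general codes, but they hold at every blocklength, so they cannot detect a loss due to limited delay.

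We prove converses that hold for all codes and depend on the blocklength. For a symmetric network with many weak interferers, we determine the capacity exactly for all blocklengths up to $e^{\tau K^2}$, where $\tau$ is any constant below an explicit threshold. The capacity is achieved by treating interference as noise, and it can be an arbitrarily small fraction of the classical capacity. For longer blocks, we determine the gap to the classical capacity up to a constant factor. This answers the question of~\cite{Nazer} for these channels. We also show that the per-user capacity of the dense networks of~\cite{Jafar} is zero when $\log n=o(K^2)$, provided that arbitrarily weak links occur.

The main difficulty is that the codebooks may depend on the whole channel realization and live in a dimension far larger than $K$. The usual central limit theorems do not apply to the interference in this regime. We reveal a small amount of information about each codeword, so that its conditional covariance becomes stable under weak observations. We then prove that a sum of such stable vectors, plus noise, has nearly Gaussian entropy in any dimension. The first step is in the spirit of low-entropy measure decompositions~\cite{Eldan,ElAlaouiMontanari}. The second combines Lindeberg's replacement method with the martingale embedding of~\cite{EMZ}. As in~\cite{PolyanskiyWu}, it uses the regularity of densities smoothed by Gaussian noise. What remains is a problem about covariance matrices, which we treat by spectral bounds.

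Boldface capitals denote random vectors or arrays, and $\Id$ is the identity matrix. The operator, Frobenius, and trace norms of a matrix are $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_1$. The positive part of a number or a symmetric matrix is $(\cdot)_+$. Information is measured in nats.

Section~\ref{sec:model} gives the model and the main results. Section~\ref{sec:gauss} reduces general codes to Gaussian signaling. Sections~\ref{sec:converse} and~\ref{sec:achieve} prove the converse and achievability parts of the capacity theorem. Section~\ref{sec:dense} treats dense networks, Section~\ref{sec:hetero} treats heterogeneous weak links, and Section~\ref{sec:conclude} concludes.

\section{System Model and Main Results}
\label{sec:model}

The number of pairs $K=K_n$ depends on the blocklength $n$, and $K_n\to\infty$ as $n\to\infty$. In slot $t\in\{1,\dots,n\}$, receiver $i$ observes
\begin{align}\label{eq:model}
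Y_i(t)=\sum_{j=1}^K\sqrt{g_{ij}}\,H_{ij}(t)X_j(t)+Z_i(t),
\end{align}
where the noise variables are independent $\mathcal{CN}(0,1)$. The link strengths $g_{ij}\ge0$ do not change with $t$. The fading coefficients $H_{ij}(t)$ are independent and identically distributed (i.i.d.) copies of a variable $H$. We assume that $\mathrm iH$ has the same law as $H$, and that
\begin{align}
\Exp|H|^2=1,\qquad m_4=\Exp|H|^4<\infty .
\end{align}
Examples are Rayleigh fading and {\em phase fading}, in which $H$ is uniform on the unit circle. Let $\bH$ consist of all $nK^2$ fading coefficients, together with any common randomness. Every terminal knows $(g_{ij})$ and $\bH$ before transmission starts.

\begin{definition}
An $(M_1,\dots,M_K,n)$ code has independent messages $W_j$, uniform on $\{1,\dots,M_j\}$, and the following mappings:
\begin{enumerate}
\item Encoder $j$ maps $(W_j,\bH)$ to a codeword $\bX_j\in\mathbb C^n$, subject to $\Exp\|\bX_j\|^2\le n$.
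\item Decoder $i$ maps $(\bY_i,\bH)$ to an estimate $\hat W_i$.
\end{enumerate}
The rates are $R_i=\frac1n\log M_i$, the per-user rate is $\bar R=\frac1K\sum_iR_i$, and the error probability is $\prob_e^{(n)}=\max_i\prob\{\hat W_i\ne W_i\}$.
\end{definition}

\subsection{The Per-User Capacity}

\begin{definition}[Per-user capacity]
For a given sequence $K_n$, the per-user capacity $C$ is the supremum of $\liminf_{n\to\infty}\bar R$ over all sequences of codes with $\prob_e^{(n)}\to0$.
\end{definition}

The {\em symmetric} channel has SNR $S>0$ and total interference-to-noise ratio $\Gamma>0$:
\begin{align}\label{eq:symmetric}
g_{ii}=S,\qquad g_{ij}=\frac{\Gamma}{K-1}\quad(i\ne j).
\end{align}
The rates of treating interference as noise and of ideal ergodic alignment are, respectively,
\begin{align}
\CN=\log\Big(1+\frac S{1+\Gamma}\Big),\qquad \CA=\frac12\log(1+2S).
\end{align}

\begin{theorem}[Capacity of the symmetric many-user interference channel]\label{thm:main}
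Consider the channel~\eqref{eq:model},~\eqref{eq:symmetric} with phase fading, and suppose that
\begin{align}
\lim_{n\to\infty}\frac{\log n}{K_n^2}=\tau\in[0,\infty].
\end{align}
\begin{enumerate}[{Case} 1)]
\item Let
\begin{align}\label{eq:tau0}
L=\frac{(1+\Gamma)(1+S+\Gamma)}S,\qquad b=1+(S+\Gamma)L,\qquad\tau_0=\frac{S^2}{32\,b^2\Gamma^2}.
\end{align}
If $\tau<\tau_0$, then $C=\CN$.
\item If $\Gamma\ge S$, then for every $\tau\in[0,\infty]$,
\begin{align}\label{eq:gap}
c(S)\,e^{-2\tau}\le\CA-C\le40(1+\Gamma)\,e^{-2\tau},
\end{align}
where
\begin{align}\label{eq:cS}
c(S)=\frac{\delta_S}{16\pi e\,(2+3S+2S^2)^2},\qquad\delta_S=\frac12\log\frac{(1+S)^2}{1+2S}>0 .
\end{align}
\end{enumerate}
\end{theorem}

The regime $K=\Theta(n)$ emphasized in~\cite{CCG} has $\tau=0$. So does every blocklength that is polynomial, or even exponential, in $K$. The classical order of limits corresponds to $\tau=\infty$. For $S=\Gamma=10$, the capacity is $0.93$ bit per user at $\tau=0$ and $2.20$ bits at $\tau=\infty$. For fixed $S$, the ratio of the classical capacity to the many-user capacity grows without bound with $\Gamma$.

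The exponent in~\eqref{eq:gap} has a simple interpretation. The $n$ channel matrices are random points on a torus of dimension $K^2$. The best partner of a given slot matches the desired phases to within about $n^{-1/K^2}\approx e^{-\tau}$ per link. Canceling interference across such a pair leaves a residual power of order $e^{-2\tau}$. Case~2 says that no code does better by more than a constant factor. Equivalently, coming within $\delta$ of the classical capacity requires, and is possible with,
\begin{align}
\tau=\tfrac12\log(1/\delta)+O(1)\qquad(\delta\to0).
\end{align}
Case~1 says more than continuity at $\tau=0$. Partial alignment is possible for every $\tau>0$, but below $\tau_0$ it yields no gain at all.

\subsection{Dense Networks with Random Link Strengths}

In the next result, the cross links do not become weaker as $K$ grows.

\begin{theorem}[Dense networks]\label{thm:dense}
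Let $g_{ii}=S$. Let the $g_{ij}$, $i\ne j$, be i.i.d.\ and independent of the fading, with a fixed law $\nu$ such that $\nu((0,\epsilon])>0$ for all $\epsilon>0$. Suppose that $\log n=o(K^2)$. For each realization of $(g_{ij})$, choose any code with $\prob_e^{(n)}\le1/2$. Then $\Exp\bar R\to0$.
\end{theorem}

For phase fading, with $S$ in the support of $\nu$, the classical per-user capacity of this network converges in probability to $\CA$~\cite{Jafar}. Exponential and log-normal link strengths satisfy the hypotheses of both results.

The condition on $\nu$ cannot be dropped for our class of fading laws. Let $H$ be uniform on $\{\pm1,\pm\mathrm i\}$, let $g_{ij}=4S$ for $i\ne j$, and use inputs in $\{0,1\}$. Reducing $Y_i(t)/(2\sqrt S)$ modulo $\mathbb Z[\mathrm i]$ removes all interference. What is left is a binary-input channel whose capacity is positive and does not depend on $K$.

\section{Reduction to Gaussian Signaling}
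\label{sec:gauss}

In all converse proofs, we multiply~\eqref{eq:model} by $\sqrt2$ and identify $\mathbb C^n$ with $\mathbb R^d$, where $d=2n$. The channel becomes
\begin{align}\label{eq:real}
\bY_i=\sum_j\sqrt{g_{ij}}\,D_{ij}\bX_j+\bZ_i,\qquad\bZ_i\sim\mathcal N(0,\Id),\qquad\Exp\|\bX_j\|^2\le d.
\end{align}
Here $D_{ij}$ is block diagonal, and its $t$-th $2\times2$ block is multiplication by $H_{ij}(t)$. By Fano's inequality,
\begin{align}\label{eq:fano}
(1-\prob_e^{(n)})\,nR_i\le I(\bX_i;\bY_i|\bH)+\log2 .
\end{align}

\subsection{A Bound for Arbitrary Inputs}

For positive semidefinite $\Sigma$ and $N$, and for any $d\times d$ matrix $A$, define
\begin{align}
G(\Sigma,N)=\frac12\log\frac{\det(\Id+\Sigma+N)}{\det(\Id+N)},\qquad\gamma(A)=\frac{\|A^TA\|_F}{\sqrt d}.
\end{align}
The function $G$ is the mutual information of a Gaussian signal in Gaussian interference and noise, so it is nonincreasing in $N$. By the Cauchy--Schwarz inequality, $\|A\|_F^2\le d\gamma(A)$. Throughout, $\bZ$ denotes an independent standard Gaussian vector.

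\begin{theorem}[Gaussian signaling with weak interferers]\label{thm:gauss}
Let $\bX_1,\dots,\bX_K$ be independent, finitely supported random vectors in $\mathbb R^d$. Fix $L\ge1$ and $\beta>0$. There exist finite-valued $U_1,\dots,U_K$, with the pairs $(\bX_j,U_j)$ independent, such that $Q_j=\Cov(\bX_j|U_j)$ has the following properties.
\begin{enumerate}
\item $\|Q_j\|\le L$, and for every $\mu\ge1/L$,
\begin{align}\label{eq:cost}
I(\bX_j;U_j)+\frac\mu2\,\Exp\tr Q_j\le\frac{\mu+\beta}2\,\Exp\|\bX_j\|^2 .
\end{align}
\item For every $i$ and all matrices $A_1,\dots,A_K$,
\begin{align}\label{eq:gauss}
I\Big(\bX_i;\sum_jA_j\bX_j+\bZ\Big)\le I(\bX_i;U_i)+\Exp\,G\Big(A_iQ_iA_i^T,\sum_{j\ne i}A_jQ_jA_j^T\Big)+d\eta,
\end{align}
where
\begin{align}\label{eq:eta}
\eta=4L^{5/4}\beta^{-1/4}\Big(\sum_{j\ne i}\gamma(A_j)\Big)^{1/2}\Big(\sum_{j\ne i}\gamma(A_j)^{3/2}\Big)^{1/2}.
\end{align}
\end{enumerate}
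\end{theorem}

The same random covariances $Q_j$ serve all receivers, and the error per dimension does not depend on $d$. To prove the theorem, we measure the instability of the covariance of a random vector $\bV$ by
\begin{align}
\zeta(\bV)=\sup_{0\le t\le1}\Exp\big\|\Cov(\bV\,|\,\sqrt t\,\bV+\bZ)-\Cov(\bV)\big\|_1 .
\end{align}

\begin{lemma}\label{lem:decomp}
Let $\bX\in\mathbb R^d$ be finitely supported, and let $L\ge1$ and $\beta>0$. There is a finite-valued $U$ such that $Q=\Cov(\bX|U)$ satisfies $\|Q\|\le L$ and~\eqref{eq:cost}. Moreover, conditioned on any value of $U$, every matrix $A$ satisfies
\begin{align}\label{eq:stable}
\zeta(A\bX)\le4\sqrt2\,L^{3/2}\beta^{-1/2}\,d\,\gamma(A)^{3/2}.
\end{align}
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:decomp}.
\end{IEEEproof}

\begin{lemma}\label{lem:clt}
Let $\bV_1,\dots,\bV_m\in\mathbb R^d$ be independent and finitely supported, and let $N=\sum_j\Cov(\bV_j)$. Then
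\begin{align}
h\Big(\sum_j\bV_j+\bZ\Big)\ge\frac12\log\det\big(2\pi e(\Id+N)\big)-\Big(2\tr N\sum_j\zeta(\bV_j)\Big)^{1/2}.
\end{align}
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:clt}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:gauss}]
Apply Lemma~\ref{lem:decomp} to each $\bX_j$ independently. Let $\bY$ be the output in~\eqref{eq:gauss}, and let $U=(U_1,\dots,U_K)$. Then
\begin{align}
I(\bX_i;\bY)\le I(\bX_i;U_i)+h(\bY|U)-h\Big(\sum_{j\ne i}A_j\bX_j+\bZ\,\Big|\,U\Big).
\end{align}
Given $U$, the inputs remain independent. Bound the first entropy by that of a Gaussian vector with the same conditional covariance. Bound the second by Lemma~\ref{lem:clt}, using~\eqref{eq:stable} and $\tr N\le Ld\sum_{j\ne i}\gamma(A_j)$. Since $(8\sqrt2)^{1/2}<4$, we obtain~\eqref{eq:gauss}.
\end{IEEEproof}

We apply Theorem~\ref{thm:gauss} conditionally on $\bH$.\footnote{The variable $U_j$ minimizes a continuous function over a compact finite-dimensional set, so it can be chosen as a measurable function of the codebook.} From now on, expectations are also taken over $\bH$. In particular,~\eqref{eq:cost} gives
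\begin{align}\label{eq:cost2}
I(\bX_j;U_j|\bH)\le n(1/L+\beta).
\end{align}

\subsection{Powers and Correlations}
\label{sec:blocks}

Partition a symmetric $d\times d$ matrix into $2\times2$ blocks. Block $(t,s)$ acts on $\mathbb C$ as $z\mapsto\alpha_{ts}z+\alpha'_{ts}\bar z$, and its squared Frobenius norm is $2|\alpha_{ts}|^2+2|\alpha'_{ts}|^2$. Let $\Pi$ be the orthogonal projection that keeps only the coefficients $\alpha_{tt}$. Write
\begin{align}
P_j=\Pi Q_j=\operatorname{diag}\big(p_j(1)\Id_2,\dots,p_j(n)\Id_2\big),\qquad\tilde Q_j=Q_j-P_j .
\end{align}
Thus $p_j(t)\in[0,L]$ is the power of user $j$ in slot $t$, and $\sum_tp_j(t)=\frac12\tr Q_j$. The matrix $\tilde Q_j$ contains all the correlations, and $\|\tilde Q_j\|\le L$.

The map $Q\mapsto D_{ij}QD_{ij}^T$ acts on the coefficients by
\begin{align}\label{eq:multiplier}
\alpha_{ts}\mapsto H_{ij}(t)\overline{H_{ij}(s)}\,\alpha_{ts},\qquad\alpha'_{ts}\mapsto H_{ij}(t)H_{ij}(s)\,\alpha'_{ts}.
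\end{align}
It therefore commutes with $\Pi$. For each coefficient other than the $\alpha_{tt}$, the multipliers in~\eqref{eq:multiplier} are independent over $(i,j)$ and have mean zero.

\section{Converse of Theorem~\ref{thm:main} (Symmetric Capacity)}
\label{sec:converse}

Under phase fading, the matrices $D_{ij}$ are orthogonal. Define
\begin{align}
Q_i'=D_{ii}Q_iD_{ii}^T,\qquad N_i=\frac1{K-1}\sum_{j\ne i}D_{ij}Q_jD_{ij}^T,\qquad\tilde N_i=N_i-\Pi N_i,
\end{align}
and let
\begin{align}
G_i=G(SQ_i',\Gamma N_i),\qquad\Omega=\sum_j\|\tilde Q_j\|_F^2,\qquad\Lambda=\frac12\sum_j\tr Q_j-nK .
\end{align}
Every cross link has $\gamma=\Gamma/(K-1)$, so $\eta=O(K^{-1/4})$ for fixed $L$ and $\beta$. Summing~\eqref{eq:cost} and~\eqref{eq:gauss} over the users gives, for every $\mu\ge1/L$,
\begin{align}\label{eq:master}
\bar I:=\frac1{nK}\sum_iI(\bX_i;\bY_i|\bH)\le\frac1{nK}\,\Exp\Big[\sum_iG_i-\mu\Lambda\Big]+\beta+o(1).
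\end{align}
By~\eqref{eq:fano}, it suffices to bound $\bar I$.

Convexity gives $\sum_i\|\tilde N_i\|_F^2\le\Omega$. The blocklength enters through the following improvement, which limits how much of the transmitted correlation can survive in the interference.

\begin{lemma}\label{lem:spectral}
Let $\tau<\infty$, and let $\rho\in(0,1)$ satisfy
\begin{align}
\rho^2>\min\Big\{8\tau,\ 1-\frac{e^{-2\tau}}{2\pi e}\Big\}.
\end{align}
There is a random variable $n_{\mathrm b}\ge0$, determined by the fading, with $\Exp n_{\mathrm b}=o(n)$, such that
\begin{align}\label{eq:contract}
\sum_i\|\tilde N_i\|_F^2\le\rho^2\Omega+2L^2Kn_{\mathrm b}
\end{align}
holds simultaneously for all $Q_1,\dots,Q_K$ with $0\preceq Q_j\preceq L\Id$.
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:spectral}.
\end{IEEEproof}

\subsection{Converse for Case 1: $\tau<\tau_0$}

Take $L$ and $b$ from~\eqref{eq:tau0}. Suppose that $A=\Pi A$, that $\Pi\Delta=0$, and that both $A$ and $A+\Delta$ lie between $\Id$ and $b\Id$. The function $s\mapsto\log\det(A+s\Delta)$ has derivative $\tr(A^{-1}\Delta)=0$ at $s=0$. On $[0,1]$, its second derivative lies between $-\|\Delta\|_F^2$ and $-\|\Delta\|_F^2/b^2$. Hence
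\begin{align}\label{eq:taylor}
-\frac12\|\Delta\|_F^2\le\log\det(A+\Delta)-\log\det A\le-\frac{\|\Delta\|_F^2}{2b^2}.
\end{align}
Apply the upper bound to the numerator of $G_i$, with $\Delta=SD_{ii}\tilde Q_iD_{ii}^T+\Gamma\tilde N_i$. Apply the lower bound to the denominator, with $\Delta=\Gamma\tilde N_i$. Using $\|x+y\|^2\ge\frac12\|x\|^2-\|y\|^2$ and $b\ge1$, we obtain
\begin{align}\label{eq:compare}
G_i\le G(SP_i,\Gamma\,\Pi N_i)-\frac{S^2}{8b^2}\|\tilde Q_i\|_F^2+\frac{\Gamma^2}2\|\tilde N_i\|_F^2 .
\end{align}
The second term is what a user loses by correlating its symbols. The third bounds what it gains from correlation in the interference.

We next bound the first term. Let $\bar p(t)=\frac1K\sum_jp_j(t)$, and define the concave function
\begin{align}
f(x)=\log\Big(1+\frac{Sx}{1+\Gamma x}\Big).
\end{align}
It satisfies $f(1)=\CN$ and $f'(1)=1/L$. The average of $p_j(t)$ over $j\ne i$ is at least $\bar p(t)-L/(K-1)$. For each $a\ge0$, the function $y\mapsto\log(1+a/(1+y))$ is nonincreasing and $1$-Lipschitz on $[0,\infty)$. Therefore,
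\begin{align}
\sum_iG(SP_i,\Gamma\,\Pi N_i)
&\le\sum_{t,i}\log\Big(1+\frac{Sp_i(t)}{1+\Gamma\bar p(t)}\Big)+\frac{nK\Gamma L}{K-1}\\
&\le K\sum_tf(\bar p(t))+o(nK)\\
&\le nK\CN+\frac\Lambda L+o(nK).
\end{align}
The last two steps use Jensen's inequality over $i$ and the tangent to $f$ at $1$. Together with~\eqref{eq:compare}, this gives
\begin{align}\label{eq:boundA}
\sum_iG_i-\frac\Lambda L\le nK\CN-\frac{S^2}{8b^2}\Omega+\frac{\Gamma^2}2\sum_i\|\tilde N_i\|_F^2+o(nK).
\end{align}

Since $\tau<\tau_0$, Lemma~\ref{lem:spectral} applies with $\rho=\min\{S/(2b\Gamma),1\}$, where the value $\rho=1$ is covered by convexity. The terms in $\Omega$ then have a nonpositive sum. By~\eqref{eq:master} with $\mu=1/L$, we have $\bar I\le\CN+\beta+o(1)$. Letting $\beta\to0$ proves $C\le\CN$.

\subsection{Converse for Case 2: $\Gamma\ge S$}

Because $G$ is nonincreasing in its second argument,~\eqref{eq:master} remains true with $G_i$ replaced by $G_i^*=G(SQ_i',SN_i)$. Take $L=(1+S)(1+2S)/S$, and let $\omega=\Exp\,\Omega/(nK)$.

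The derivation of~\eqref{eq:boundA} did not use the value of $\tau$. Apply it with $\Gamma=S$, for which $\CN=\CA-\delta_S$, and use $\sum_i\|\tilde N_i\|_F^2\le\Omega$. This yields
\begin{align}\label{eq:small}
\bar I\le\CA-\delta_S+\frac{S^2}2\omega+\beta+o(1).
\end{align}
Thus a code that approaches $\CA$ must use substantial correlation. We now show that this correlation has a price. The argument is a quantitative version of the two-user bottleneck bound of~\cite{Jafar}.

Let $\psi(A)=\frac12\log\det(\Id+SA)$. We have $G_i^*\le\psi(Q_i)$ and $G_i^*=\psi(Q_i'+N_i)-\psi(N_i)$. Hence
\begin{align}\label{eq:two}
2\sum_iG_i^*\le\sum_i\psi(Q_i'+N_i)-\Big[\sum_i\psi(N_i)-\sum_j\psi(Q_j)\Big].
\end{align}
Let $\mu=S/(1+2S)$, which is at least $1/L$. Concavity of the logarithm and the identity $\sum_i\tr N_i=\sum_j\tr Q_j$ give
\begin{align}\label{eq:first}
\sum_i\psi(Q_i'+N_i)\le\sum_in\log\Big(1+\frac{S\tr(Q_i+N_i)}{2n}\Big)\le2nK\CA+2\mu\Lambda .
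\end{align}

Put $c_1=S^2/(4(1+SL)^2)$. On $0\preceq A\preceq L\Id$, the second derivative of $\psi$ in a direction $\Delta$ is at most $-2c_1\|\Delta\|_F^2$. So $\psi(A)+c_1\|A\|_F^2$ is concave there. It is also invariant under orthogonal conjugation. Apply Jensen's inequality to the average that defines $N_i$, and sum over $i$:
\begin{align}\label{eq:second}
\sum_i\psi(N_i)-\sum_j\psi(Q_j)\ge c_1\Big(\sum_j\|Q_j\|_F^2-\sum_i\|N_i\|_F^2\Big)\ge c_1\Big(\Omega-\sum_i\|\tilde N_i\|_F^2\Big).
\end{align}
The last step uses $\sum_i\|\Pi N_i\|_F^2\le\sum_j\|P_j\|_F^2$.

If $\tau<\infty$, fix $0<\kappa<e^{-2\tau}/(2\pi e)$ and use Lemma~\ref{lem:spectral} with $\rho^2=1-\kappa$. If $\tau=\infty$, take $\kappa=0$. In both cases,~\eqref{eq:master} and~\eqref{eq:two}--\eqref{eq:second} give
\begin{align}\label{eq:large}
\bar I\le\CA-\frac{c_1\kappa}2\omega+\beta+o(1).
\end{align}
Use~\eqref{eq:small} when $\omega\le\delta_S/S^2$, and~\eqref{eq:large} otherwise. Either way,
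\begin{align}
\bar I\le\CA-\frac{\kappa\,\delta_S}{8(1+SL)^2}+\beta+o(1).
\end{align}
Here $1+SL=2+3S+2S^2$. Letting $\beta\to0$ and $\kappa\to e^{-2\tau}/(2\pi e)$ proves the left inequality in~\eqref{eq:gap}.

\section{Achievability of Theorem~\ref{thm:main} (Symmetric Capacity)}
\label{sec:achieve}

\subsection{Achievability for Case 1}

Use the common randomness to draw i.i.d.\ $\mathcal{CN}(0,1)$ codebooks. Given the fading, the interference plus noise at each receiver is i.i.d.\ $\mathcal{CN}(0,1+\Gamma)$ and independent of that receiver's codebook. By the point-to-point coding theorem, every rate below $\CN$ is achievable, for any sequence $K_n$.

\subsection{Achievability for Case 2}

We use the ergodic alignment scheme of~\cite{Nazer} with a fixed phase resolution. If $e^\tau\le4$, the right side of~\eqref{eq:gap} exceeds $S\ge\CA$, and there is nothing to prove. Otherwise, fix an even integer $m$ with $4\le m<e^\tau$.

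Divide the unit circle into $m$ equal arcs. The {\em type} of a slot lists the arcs that contain its $K^2$ fading coefficients. There are $J=m^{K^2}=o(n)$ equally likely types. Two types are {\em partners} if they agree on all cross links and have opposite arcs on all direct links. Match as many slots as possible with slots of the partner type. The counts of two partner types differ by at most $\sqrt{2n/J}$ in expectation. Hence the expected number of unmatched slots is at most $\sqrt{nJ/2}=o(n)$.

In each matched pair $(t,s)$, every user sends one symbol of an i.i.d.\ $\mathcal{CN}(0,1)$ codeword twice. Receiver $i$ forms $(Y_i(t)-Y_i(s))/\sqrt2$. Let $u=1-\cos(2\pi/m)$, so that $u\le\min\{1,2\pi^2/m^2\}$. The desired signal has power at least $S(2-u)$, the interference has power at most $\Gamma u$, and the noise has unit power. As in Case~1, every rate below
\begin{align}
\frac12\log\Big(1+\frac{S(2-u)}{1+\Gamma u}\Big)\ge\frac12\log\frac{(1+2S)(1-u/2)}{1+\Gamma u}\ge\CA-\frac{\pi^2(1+\Gamma)}{m^2}
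\end{align}
is achievable. If $\tau<\infty$, we can choose $m\ge e^\tau/2$, and $4\pi^2<40$. If $\tau=\infty$, let $m\to\infty$. This completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:dense} (Dense Networks)}
\label{sec:dense}

We need a version of Lemma~\ref{lem:spectral} for general fading.

\begin{lemma}\label{lem:general}
Suppose that $\log n=o(K^2)$, and fix $a$ and $L$. Let the weights $a_{ij}\in[0,a/K]$ be independent of the fading. Let $0\preceq Q_j\preceq L\Id$ be random matrices with arbitrary dependence on the weights and the fading. Then, uniformly over all such choices,
\begin{align}
\frac1{Kd}\sum_i\Exp\Big\|\sum_ja_{ij}D_{ij}\tilde Q_jD_{ij}^T\Big\|_1\to0 .
\end{align}
\end{lemma}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:general}.
\end{IEEEproof}

Fix $L\ge1$ and positive constants $\beta$, $\Gamma$, and $\epsilon$. In this section, $\Gamma$ is an auxiliary parameter, and the link strengths are included in $\bH$. Choose $\epsilon_0>0$ such that $q=\nu([\epsilon_0,\epsilon])>0$. Set $a_{ii}=0$ and
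\begin{align}
a_{ij}=\frac\Gamma{qK}\,1\{\epsilon_0\le g_{ij}\le\epsilon\}\qquad(i\ne j).
\end{align}
For large $K$, we have $a_{ij}\le g_{ij}$. Given the link strengths, draw $\sigma_{ij}\in\{0,1\}$ with mean $a_{ij}/g_{ij}$ (zero if $a_{ij}=0$), independently of each other and of everything else. Reveal to receiver $i$ all interferers with $\sigma_{ij}=0$. This cannot decrease its mutual information.

Apply Theorem~\ref{thm:gauss} with $A_j=\sigma_{ij}\sqrt{g_{ij}}\,D_{ij}$ for $j\ne i$. The $Q_j$ do not depend on the $\sigma_{ij}$. Since $\gamma(A_j)=\sigma_{ij}g_{ij}\big(\frac1n\sum_t|H_{ij}(t)|^4\big)^{1/2}$, the Cauchy--Schwarz and Jensen inequalities give
\begin{align}\label{eq:etadense}
\Exp\,\eta\le4L^{5/4}\beta^{-1/4}m_4^{5/8}\,\Gamma\epsilon^{1/4}.
\end{align}
The interference covariance is now $N_i=\sum_{j\ne i}\sigma_{ij}g_{ij}D_{ij}Q_jD_{ij}^T$. We compare it with $\Gamma\bar P$, where $\bar P=\frac1K\sum_jP_j$:
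\begin{align}\label{eq:three}
N_i-\Gamma\bar P=\sum_{j\ne i}(\sigma_{ij}g_{ij}-a_{ij})D_{ij}Q_jD_{ij}^T+\sum_ja_{ij}D_{ij}\tilde Q_jD_{ij}^T+\Big(\sum_ja_{ij}D_{ij}P_jD_{ij}^T-\Gamma\bar P\Big).
\end{align}

The first term is a sum of conditionally independent, centered matrices. Its expected squared Frobenius norm is at most $\Gamma\epsilon L^2m_4d$. So its expected trace norm is at most $dL\sqrt{\Gamma\epsilon m_4}$. The second term is handled by Lemma~\ref{lem:general}.

For the third term, let $\Xi_t$ be the $K\times K$ matrix with entries $a_{ij}|H_{ij}(t)|^2-\Gamma/K$. The sum over $i$ of the trace norms is at most $2L\sum_t\max_{u,v\in\{\pm1\}^K}u^T\Xi_tv$. The off-diagonal entries of $\Xi_t$ are independent and centered, with total variance at most $\Gamma^2m_4/q$. Symmetrization and the maximal inequality for $4^K$ sub-Gaussian variables give
\begin{align}
\Exp\max_{u,v\in\{\pm1\}^K}u^T\Xi_tv\le\Gamma+2\Gamma\sqrt{2K(\log4)\,m_4/q}=o(K).
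\end{align}
We conclude from~\eqref{eq:three} that
\begin{align}\label{eq:close}
\frac1{Kd}\sum_i\Exp\|N_i-\Gamma\bar P\|_1\le L\sqrt{\Gamma\epsilon m_4}+o(1).
\end{align}

On positive semidefinite matrices, $\log\det(\Id+\cdot)$ is $1$-Lipschitz in the trace norm and is bounded by the trace. Hence
\begin{align}\label{eq:denseG}
G(SD_{ii}Q_iD_{ii}^T,N_i)\le\sum_t\frac{S|H_{ii}(t)|^2p_i(t)}{1+\Gamma\bar p(t)}+\|N_i-\Gamma\bar P\|_1 .
\end{align}
We have $\frac1K\sum_ip_i(t)^2\le L\bar p(t)$ and $\sqrt x/(1+\Gamma x)\le1/(2\sqrt\Gamma)$. By the Cauchy--Schwarz inequality, the average over $i$ of each summand in~\eqref{eq:denseG} has expectation at most $\frac S2\sqrt{m_4L/\Gamma}$. Combining~\eqref{eq:gauss},~\eqref{eq:cost2}, and~\eqref{eq:etadense}--\eqref{eq:denseG} yields
\begin{align}
\limsup_{n\to\infty}\frac1{nK}\sum_iI(\bX_i;\bY_i|\bH)\le\frac1L+\beta+\frac S2\sqrt{\frac{m_4L}\Gamma}+2L\sqrt{\Gamma\epsilon m_4}+8L^{5/4}\beta^{-1/4}m_4^{5/8}\Gamma\epsilon^{1/4}.
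\end{align}
Let $\epsilon\to0$, then $\Gamma\to\infty$, and finally $L\to\infty$ and $\beta\to0$. Theorem~\ref{thm:dense} follows from~\eqref{eq:fano}.

\section{Networks with Heterogeneous Weak Links}
\label{sec:hetero}

We now allow unequal link strengths and any fading law of Section~\ref{sec:model}.

\begin{definition}[Power control region]
Let $\mathcal T$ be the set of rate tuples of the form
\begin{align}\label{eq:T}
R_i'=\Exp\log\bigg(1+\frac{g_{ii}|H_{ii}|^2p_i}{1+\sum_{j\ne i}g_{ij}|H_{ij}|^2p_j}\bigg),\qquad i=1,\dots,K.
\end{align}
Here $p_1,\dots,p_K\ge0$ are jointly distributed with the fading matrix of a single slot, and $\Exp p_j\le1$.
\end{definition}

\begin{theorem}[Capacity region with weak links]\label{thm:hetero}
Let the link strengths be deterministic, with $g_{ii}\le S$ and $g_{ij}\le\Gamma/K$ for $i\ne j$. Suppose that $\log n=o(K^2)$.
\begin{enumerate}
\item For every $\epsilon>0$ and every sequence of tuples $R'\in\mathcal T$, the rates $(R_i'-\epsilon)_+$ are achievable with $\prob_e^{(n)}\to0$.
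\item For every sequence of codes with $\prob_e^{(n)}\to0$, there are tuples $R'\in\mathcal T$ such that $\frac1K\sum_i(R_i-R_i')_+\to0$.
\end{enumerate}
\end{theorem}

Thus, up to a vanishing rate per user, it is optimal to control the power slot by slot and to treat interference as noise.

\subsection{Converse}

Apply Theorem~\ref{thm:gauss} with $A_j=\sqrt{g_{ij}}\,D_{ij}$. As in~\eqref{eq:etadense}, $\Exp\,\eta=O(K^{-1/4})$. Let $\Sigma_i$ and $N_i$ be the two arguments of $G$ in~\eqref{eq:gauss}. By concavity, $\log\det(\Id+A)\le\log\det(\Id+\Pi A)$ for $A\succeq0$. Together with the Lipschitz bound used in~\eqref{eq:denseG}, this gives
\begin{align}
G(\Sigma_i,N_i)\le G(\Pi\Sigma_i,\Pi N_i)+\tfrac12\|N_i-\Pi N_i\|_1 .
\end{align}
Let $T$ be a uniformly chosen slot, and put $p_j=p_j(T)$. Then $\Exp p_j\le1$, and $\frac1n\Exp\,G(\Pi\Sigma_i,\Pi N_i)$ equals $R_i'$ in~\eqref{eq:T}. Also, $R_i'\le\log(1+S)+\log2$. By~\eqref{eq:fano},~\eqref{eq:cost2}, and Lemma~\ref{lem:general},
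\begin{align}
\frac1K\sum_i(R_i-R_i')_+\le\frac1L+\beta+o(1).
\end{align}
It remains to let $L\to\infty$ and $\beta\to0$ sufficiently slowly.

\subsection{Achievability}

In each slot, use the common randomness to draw the powers from their conditional law given the fading. User $j$ scales an i.i.d.\ $\mathcal{CN}(0,1)$ codeword by $\sqrt{p_j(t)}$. The information density of user $i$ is then a sum of $n$ i.i.d.\ terms with mean $R_i'$. Given the fading and the powers, each term has variance at most $2$. Since $\log^2(1+x)\le x$, its conditional mean has second moment at most $2S+2$. By Shannon's random coding bound and Chebyshev's inequality, the error probability at rate $(R_i'-\epsilon)_+$ is at most $4(2S+4)/(n\epsilon^2)+e^{-n\epsilon/2}$. This vanishes uniformly in $i$ and $K$.

\section{Conclusion}
\label{sec:conclude}

For fading interference channels, the order of the limits in the blocklength and the number of users changes the capacity at first order. With many weak interferers, treating interference as noise is optimal among all codes when $\log n=o(K^2)$. In the symmetric phase-fading channel, it remains exactly optimal for all $\tau<\tau_0$. When $\Gamma\ge S$, the classical capacity is approached at the rate $e^{-2\tau}$, which ergodic alignment attains.

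Several questions remain open. For finite $\tau\ge\tau_0$, we have determined the gap to the classical capacity only up to a constant factor, and only for $\Gamma\ge S$. The constants $\tau_0$ and $c(S)$ are small and have not been optimized. Finally, all our converses rely on the presence of weak links. They do not cover a network with uniform phases in which every cross link is as strong as the direct link.

\appendices

\section{Proof of Lemma~\ref{lem:decomp}}
\label{app:decomp}

For a distribution $\lambda$ on the support of $\bX$, with covariance $C_\lambda$, define
\begin{align}
\Phi(\lambda)=\frac1{2L}\tr C_\lambda+\frac\beta2\log\det(\Id+C_\lambda).
\end{align}
Choose $U$ to minimize $I(\bX;U)+\Exp\,\Phi(P_{\bX|U})$. Up to an additive constant, this is the average of $\Phi$ minus entropy, under a probability measure on a finite-dimensional simplex with barycenter $P_\bX$. The averaged function is continuous. By compactness and Carath\'eodory's theorem, the minimum is attained by a finite-valued $U$.

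Comparison with a constant $U$ gives~\eqref{eq:cost} for $\mu=1/L$. Larger values of $\mu$ follow because $\Exp\tr Q\le\Exp\|\bX\|^2$.

For the rest of the proof, condition on a value of $U$, and let $m$ and $Q$ be the mean and covariance of $\bX$. Let $O$ be any further observation of $\bX$, and let $C=\Cov(\bX|O)$. Refining this value of $U$ by $O$ cannot decrease the objective. Therefore,
\begin{align}\label{eq:optimal}
\frac1{2L}\big(\tr Q-\Exp\tr C\big)+\frac\beta2\big(\log\det(\Id+Q)-\Exp\log\det(\Id+C)\big)\le I(\bX;O).
\end{align}
Both terms on the left are nonnegative, because $\Exp C\preceq Q$ and $\log\det$ is concave and increasing.

Let $v$ be a unit eigenvector of $Q$ with eigenvalue $\|Q\|$. For small $\theta>0$, define $O\in\{\pm1\}$ by
\begin{align}
\prob\{O=o\,|\,\bX=x\}=\tfrac12\big(1+o\,\theta\,v^T(x-m)\big).
\end{align}
Then $\Exp[\bX|O]=m+O\theta Qv$, so $\tr Q-\Exp\tr C=\theta^2\|Q\|^2$. Also, $I(\bX;O)=\frac12\theta^2\|Q\|+O(\theta^4)$. Letting $\theta\to0$ in~\eqref{eq:optimal} gives $\|Q\|\le L$.

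Next let $O=\sqrt t\,A\bX+\bZ$ with $t\le1$, and write $\gamma=\gamma(A)$. Then $I(\bX;O)\le\frac12\tr(AQA^T)\le\frac12Ld\gamma$. Put $R=(\Id+Q)^{1/2}$ and $M=R^{-1}(\Id+C)R^{-1}$. Since $\Exp M\preceq\Id$,~\eqref{eq:optimal} implies
\begin{align}
\Exp\tr(M-\Id-\log M)\le Ld\gamma/\beta .
\end{align}
We have $x-1-\log x\ge\frac12(1-x)_+^2$ for all $x>0$. Hence $\Exp\|(\Id-M)_+\|_F^2\le2Ld\gamma/\beta$.

Now write
\begin{align}
A(C-Q)A^T=AR(M-\Id)_+RA^T-AR(\Id-M)_+RA^T .
\end{align}
Both matrices on the right are positive semidefinite, and the left side has nonpositive expected trace. It follows that
\begin{align}
\Exp\|A(C-Q)A^T\|_1\le2\,\Exp\tr\big(RA^TAR\,(\Id-M)_+\big)\le2(1+L)\gamma\sqrt d\,\sqrt{2Ld\gamma/\beta}.
\end{align}
Since $1+L\le2L$, this proves~\eqref{eq:stable}.

\section{Proof of Lemma~\ref{lem:clt}}
\label{app:clt}

We may assume that all the $\bV_j$ have mean zero.

\subsection{Replacing One Summand}

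Let $\bV$ be centered and finitely supported, with covariance $\Sigma$, and let $\bV^*\sim\mathcal N(0,\Sigma)$. We claim that every function $f$ with a $1$-Lipschitz gradient satisfies
\begin{align}\label{eq:onestep}
|\Exp f(\bV+\bZ)-\Exp f(\bV^*+\bZ)|\le\zeta(\bV).
\end{align}

Let $\xi_t=t\bV+B_t$, where $B$ is an independent standard Brownian motion. Let $m_t$ and $C_t$ be the conditional mean and covariance of $\bV$ given $(\xi_s)_{s\le t}$. They are bounded and depend only on $\xi_t$, so $\Exp\|C_t-\Sigma\|_1\le\zeta(\bV)$ for $t\le1$. By the standard filtering equations~\cite{LiptserShiryaev}, $W_t=\xi_t-\int_0^tm_s\,ds$ is a Brownian motion and $dm_t=C_t\,dW_t$. In particular,
\begin{align}\label{eq:qv}
\int_0^1\Exp\tr C_t^2\,dt=\Exp\|m_1\|^2=\Exp\tr(\Sigma-C_1)\le\zeta(\bV).
\end{align}
The process $F_t=\xi_t+(1-t)m_t$ starts at $0$, ends at $F_1=\bV+B_1$, and satisfies $dF_t=(\Id+(1-t)C_t)\,dW_t$.

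Let $u(t,x)$ be the expectation of $f$ under $\mathcal N\big(x,(1-t)\Id+(1-t)^2\Sigma\big)$. For $t<1$, this function is smooth, $\|\nabla^2u\|\le1$, and
\begin{align}
\partial_tu=-\tfrac12\tr\big((\Id+2(1-t)\Sigma)\nabla^2u\big).
\end{align}
Moreover, $u(0,0)=\Exp f(\bV^*+\bZ)$ and $u(1,\cdot)=f$. It\^o's formula gives
\begin{align}
\Exp f(F_1)-u(0,0)=\int_0^1\Exp\tr\Big(\nabla^2u(t,F_t)\Big[(1-t)(C_t-\Sigma)+\tfrac12(1-t)^2C_t^2\Big]\Big)dt .
\end{align}
The first term in brackets contributes at most $\zeta(\bV)/2$ in absolute value. By~\eqref{eq:qv}, so does the second. This proves~\eqref{eq:onestep}.

\subsection{From Test Functions to Entropy}

Let $\bV=\sum_j\bV_j$, $\bY=\bV+\bZ$, and $\bY^*\sim\mathcal N(0,\Id+N)$. Replace the summands by Gaussian vectors one at a time. At each step, apply~\eqref{eq:onestep} conditionally on the other summands. For every $f$ with a $1$-Lipschitz gradient, we obtain
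\begin{align}\label{eq:lindeberg}
|\Exp f(\bY)-\Exp f(\bY^*)|\le\bar\zeta:=\sum_j\zeta(\bV_j).
\end{align}

The density $p$ of $\bY$ satisfies $\log p(y)=\varphi(y)-\frac12\|y\|^2-\frac d2\log2\pi$, where
\begin{align}
\varphi(y)=\log\Exp\exp\big(y^T\bV-\tfrac12\|\bV\|^2\big).
\end{align}
The function $\varphi$ is convex, and $\nabla\varphi(y)=\Exp[\bV|\bY=y]$. Hence $\Exp\|\nabla\varphi(\bY)\|^2\le\tr N$. Nonnegativity of relative entropy gives $h(\bY^*)\le-\Exp\log p(\bY^*)$. Since $\bY$ and $\bY^*$ have equal second moments,
\begin{align}\label{eq:gibbs}
h(\bY^*)-h(\bY)\le\Exp\varphi(\bY)-\Exp\varphi(\bY^*).
\end{align}

For $r>0$, let $\varphi_r(y)=\min_x\{\varphi(x)+\|x-y\|^2/(2r)\}$ be the Moreau envelope. Its gradient is $(1/r)$-Lipschitz~\cite{BauschkeCombettes}. By convexity of $\varphi$,
\begin{align}
\varphi-\frac r2\|\nabla\varphi\|^2\le\varphi_r\le\varphi .
\end{align}
Applying~\eqref{eq:lindeberg} to $r\varphi_r$, we bound the right side of~\eqref{eq:gibbs} by $\frac r2\tr N+\bar\zeta/r$. Optimizing over $r$ proves the lemma.

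\section{Proof of Lemma~\ref{lem:spectral}}
\label{app:spectral}

We first recall a standard bound. Let $\Theta$ be a $K\times K$ complex matrix with independent, centered entries of modulus at most $1$. The unit sphere of $\mathbb C^K$ has a $\frac14$-net with at most $9^{2K}$ points, and $\|\Theta\|\le2\max\operatorname{Re}(u^*\Theta v)$ over $u,v$ in the net~\cite{Vershynin}. By Hoeffding's lemma, each $\operatorname{Re}(u^*\Theta v)$ is sub-Gaussian with variance proxy $1$. Hence
\begin{align}\label{eq:net}
\prob\{\|\Theta\|>x\}\le9^{4K}e^{-x^2/8}.
\end{align}

Fix a coefficient of Section~\ref{sec:blocks} other than the $\alpha_{tt}$. By~\eqref{eq:multiplier}, the vector of its values in $\tilde N_1,\dots,\tilde N_K$ is $\Theta/(K-1)$ times the vector of its values in $\tilde Q_1,\dots,\tilde Q_K$. Here $\Theta$ has zero diagonal and i.i.d.\ uniform phases off the diagonal. In particular, $\|\Theta\|\le K-1$.

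Call slot $t$ {\em bad} if one of the at most $2n$ such coefficients in block row $t$ has $\|\Theta\|>\rho(K-1)$. Let $n_{\mathrm b}$ be the number of bad slots. Each block row of $\tilde Q_j$ has squared Frobenius norm at most $2L^2$. Summing separately over the good and bad block rows gives~\eqref{eq:contract}. It remains to prove that
\begin{align}\label{eq:need}
2n\,\prob\{\|\Theta\|>\rho(K-1)\}\to0 .
\end{align}
If $\rho^2>8\tau$, this follows from~\eqref{eq:net}.

Suppose instead that $\kappa=1-\rho^2<e^{-2\tau}/(2\pi e)$. Write the best rank-one approximation of $\Theta$ as $Kuv^*$, with $\|u\|,\|v\|\le1$. If $\|\Theta\|>\rho(K-1)$ and $K\ge1/\kappa$, then
\begin{align}
\|\Theta-Kuv^*\|_F^2\le K(K-1)-(1-\kappa)(K-1)^2\le2\kappa K^2 .
\end{align}
Replace $u$ and $v$ by the nearest points of a $(\sqrt\kappa/4)$-net of the unit ball. It follows that $\|\Theta-B\|_F^2\le4\kappa K^2$ for some $B$ in a fixed set of $e^{O(K)}$ matrices.

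For $r\ge0$ and $|\phi|\le\pi$, we have $|e^{\mathrm i\phi}-r|\ge|\phi|/\pi$. So for uniform $\phi$, every $z\in\mathbb C$, and every $s>0$,
\begin{align}
\Exp\exp\big(-s|e^{\mathrm i\phi}-z|^2\big)\le\frac1{2\pi}\int_{\mathbb R}e^{-s\phi^2/\pi^2}d\phi=\sqrt{\frac\pi{4s}} .
\end{align}
The Chernoff bound with $s=1/(8\kappa)$, applied to the off-diagonal entries, gives
\begin{align}
\prob\big\{\|\Theta-B\|_F^2\le4\kappa K^2\big\}\le e^{K^2/2}(2\pi\kappa)^{K(K-1)/2}.
\end{align}
Therefore, the left side of~\eqref{eq:need} is at most
\begin{align}
\exp\Big(K^2\Big[\tau+\tfrac12\log(2\pi e\kappa)+o(1)\Big]\Big),
\end{align}
which vanishes by the choice of $\kappa$.

\section{Proof of Lemma~\ref{lem:general}}
\label{app:general}

Condition on the weights and fix $r>0$. Let $\hat D_{ij}$ be defined like $D_{ij}$, with each $H_{ij}(t)$ replaced by $H_{ij}(t)1\{|H_{ij}(t)|\le r\}$. Since $\|\tilde Q_j\|\le L$,
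\begin{align}\label{eq:trunc}
\Exp\big\|D_{ij}\tilde Q_jD_{ij}^T-\hat D_{ij}\tilde Q_j\hat D_{ij}^T\big\|_1\le2L\,\Exp\big[\|D_{ij}-\hat D_{ij}\|_F\|D_{ij}\|_F\big]\le\frac{2Ld\sqrt{m_4}}r .
\end{align}

The truncated fading law is still invariant under multiplication by $\mathrm i$. Consider the map from $(\tilde Q_j)_j$ to $\hat N_i=\sum_ja_{ij}\hat D_{ij}\tilde Q_j\hat D_{ij}^T$, $i=1,\dots,K$. By~\eqref{eq:multiplier}, it acts on each coefficient other than the $\alpha_{tt}$ by a $K\times K$ matrix with independent, centered entries of modulus at most $ar^2/K$. Let $\rho_*$ be the largest norm among these at most $2n^2$ matrices. The net used for~\eqref{eq:net} and the sub-Gaussian maximal inequality give
\begin{align}
\Exp\rho_*\le\frac{2ar^2}K\sqrt{2\log(2n^29^{4K})}=o(1).
\end{align}
For every realization,
\begin{align}
\frac1{Kd}\sum_i\|\hat N_i\|_1\le\Big(\frac1{Kd}\sum_i\|\hat N_i\|_F^2\Big)^{1/2}\le\rho_*L .
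\end{align}
Together with~\eqref{eq:trunc}, this bounds the quantity in the lemma by $2aL\sqrt{m_4}/r+o(1)$. Letting $r\to\infty$ completes the proof.

\begin{thebibliography}{99}

\bibitem{CCG} X.~Chen, T.-Y. Chen, and D.~Guo, ``Capacity of Gaussian many-access channels,'' {\em IEEE Trans. Inf. Theory}, vol.~63, no.~6, 2017.

\bibitem{Polyanskiy} Y.~Polyanskiy, ``A perspective on massive random-access,'' in {\em Proc. IEEE Int. Symp. Inf. Theory}, 2017.

\bibitem{CadambeJafar} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' {\em IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.

\bibitem{Nazer} B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' {\em IEEE Trans. Inf. Theory}, vol.~58, no.~10, 2012.

\bibitem{Jafar} S.~A. Jafar, ``The ergodic capacity of phase-fading interference networks,'' {\em IEEE Trans. Inf. Theory}, vol.~57, no.~12, 2011.

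\bibitem{OzgurTse} A.~\"Ozg\"ur and D.~Tse, ``Achieving linear scaling with interference alignment,'' in {\em Proc. IEEE Int. Symp. Inf. Theory}, 2009.

\bibitem{Niesen} U.~Niesen, ``Interference alignment in dense wireless networks,'' {\em IEEE Trans. Inf. Theory}, vol.~57, no.~5, 2011.

\bibitem{JAP} O.~Johnson, M.~Aldridge, and R.~Piechocki, ``Delay--rate tradeoff in ergodic interference alignment,'' arXiv:1004.0208.

\bibitem{Koo} J.~C. Koo, W.~Wu, and J.~Gill, ``Delay-rate tradeoff for ergodic interference alignment in the Gaussian case,'' arXiv:1001.2582.

\bibitem{BreslerTse} G.~Bresler and D.~Tse, ``3 user interference channel: Degrees of freedom as a function of channel diversity,'' in {\em Proc. Allerton Conf.}, 2009.

\bibitem{LiOzgur} C.~T. Li and A.~\"Ozg\"ur, ``Channel diversity needed for vector space interference alignment,'' {\em IEEE Trans. Inf. Theory}, vol.~62, no.~4, 2016.

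\bibitem{SunLuo} R.~Sun and Z.-Q. Luo, ``Interference alignment using finite and dependent channel extensions: The single beam case,'' arXiv:1307.6125.

\bibitem{KNG} S.~Krishnasamy, U.~Niesen, and P.~Gupta, ``On the scaling of interference alignment under delay and power constraints,'' arXiv:1504.03246.

\bibitem{SKC} X.~Shang, G.~Kramer, and B.~Chen, ``A new outer bound and the noisy-interference sum-rate capacity for Gaussian interference channels,'' {\em IEEE Trans. Inf. Theory}, vol.~55, no.~2, 2009.

\bibitem{MK} A.~S. Motahari and A.~K. Khandani, ``Capacity bounds for the Gaussian interference channel,'' {\em IEEE Trans. Inf. Theory}, vol.~55, no.~2, 2009.

\bibitem{AV} V.~S. Annapureddy and V.~V. Veeravalli, ``Gaussian interference networks: Sum capacity in the low-interference regime and new outer bounds on the capacity region,'' {\em IEEE Trans. Inf. Theory}, vol.~55, no.~7, 2009.

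\bibitem{Eldan} R.~Eldan, ``Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation,'' {\em Probab. Theory Related Fields}, vol.~176, 2020.

\bibitem{ElAlaouiMontanari} A.~El~Alaoui and A.~Montanari, ``An information-theoretic view of stochastic localization,'' arXiv:2109.00709.

\bibitem{EMZ} R.~Eldan, D.~Mikulincer, and A.~Zhai, ``The CLT in high dimensions: Quantitative bounds via martingale embedding,'' {\em Ann. Probab.}, vol.~48, no.~5, 2020.

\bibitem{PolyanskiyWu} Y.~Polyanskiy and Y.~Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' {\em IEEE Trans. Inf. Theory}, vol.~62, no.~7, 2016.

\bibitem{LiptserShiryaev} R.~S. Liptser and A.~N. Shiryaev, {\em Statistics of Random Processes I: General Theory}, 2nd~ed. Springer, 2001.

\bibitem{BauschkeCombettes} H.~H. Bauschke and P.~L. Combettes, {\em Convex Analysis and Monotone Operator Theory in Hilbert Spaces}. Springer, 2011.

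\bibitem{Vershynin} R.~Vershynin, {\em High-Dimensional Probability}. Cambridge Univ. Press, 2018.

\end{thebibliography}

\end{document}
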